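\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dbl}{d_{\mathrm{BL}}}
\newcommand{\rhoinv}{\rho^{\leftarrow}}

\begin{document}

\title[A short proof of a functional central limit theorem]{A short proof of the functional central limit theorem for negatively dependent heavy-tailed infinitely divisible processes}
\author{Claude}
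\date{Autonomous unpublished manuscript}

\keywords{infinitely divisible process, Harris recurrent Markov chain, functional central limit theorem, maximal inequality, Mittag-Leffler process, fractional stable motion}

\begin{abstract}
Jung, Owada and Samorodnitsky proved a functional central limit theorem for heavy-tailed stationary infinitely divisible processes built from a null recurrent Markov chain and a kernel of mean zero. We give a short proof that uses only classical tools. Its main ingredient is a maximal inequality for randomly signed sums of independent paths of the chain. With this inequality, a single truncation gives both tightness and the form of the limit, for all values of the parameters. The argument also removes the extra moment conditions on the kernel, the summability condition on its correlations, and the condition on the L\'evy measure near the origin.
\end{abstract}

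\maketitle

\section{Introduction}\label{sec:intro}

Consider a stationary symmetric infinitely divisible sequence
\begin{equation}\label{e:process}
X_k=\int_E f(Z_k)\,dM,\qquad k=1,2,\ldots,
\end{equation}
where $(Z_k)$ is the coordinate process on the path space $E$ of a null recurrent Markov chain with invariant measure $\pi$, and $M$ is a random measure on $E$ whose tails vary regularly with exponent $-\alpha$, $0<\alpha<2$. The mean number of visits of the chain to a fixed set by time $n$ is assumed to vary regularly with exponent $\beta\in[0,1]$. Thus $\alpha$ describes the tails of the sequence and $\beta$ describes its memory. The problem is to find the limit of the partial sum process
\begin{equation}\label{e:sums}
\Bigl(\frac1{c_n}\sum_{k=1}^{nt}X_k,\ t\ge0\Bigr)
\end{equation}
for a suitable sequence $(c_n)$. Sums of this form are always interpolated linearly between integer values of $nt$.

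For kernels with a nonzero integral the problem was solved, for a wider class of conservative flows, by \citet{OS}; an extension to multiple integrals is due to \citet{BOW}. If $\int f\,d\pi=0$, the leading term cancels. \citet{JOS} showed that, for $f$ supported by finitely many atoms of the chain, the limit of \eqref{e:sums} is then a stable integral of a Brownian motion run on a Mittag-Leffler clock. This is their Theorem 5.1. (Statement numbers and comparisons refer to the arXiv version of that paper.) A different discrete model for limits of this kind appears in \citet{Tr}.

The proof in \citet{JOS} begins with a limit theorem for one path of a general Harris chain, obtained by regeneration, splitting and a resolvent approximation. That theorem is carried over to a conditioned path measure by discretizing an entrance time and using the ergodic theory of the dual chain. Finite-dimensional convergence of \eqref{e:sums} is then derived from Potter's bounds and Pratt's lemma. Tightness takes three further arguments: one for small jumps, one for large jumps when $\alpha<1$, and one for large jumps when $\alpha\ge1$. The last of these needs new bounds on fractional moments of infinitely divisible laws.

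The purpose of this paper is to give a simpler proof. On $[0,1]$, the process \eqref{e:sums} is a Poisson sum $\sum_j y_j\Xi_{n,j}$, in which the $y_j$ are symmetric weights and the $\Xi_{n,j}$ are independent normalized partial sum processes of the chain. We show that, for independent random signs $\epsilon_j$ and any real numbers $y_j$,
\begin{equation}\label{e:key.intro}
\E\Bigl\|\sum_j\epsilon_jy_j\Xi_{n,j}\Bigr\|\le C\Bigl(\sum_jy_j^2\Bigr)^{1/2}
\end{equation}
uniformly in $n$. The norm is the supremum over $[0,1]$ if $\beta>0$, and over a finite set if $\beta=0$. The reason is that each path is made of a martingale, a reversed martingale and a bounded term. By \eqref{e:key.intro} the small weights can be discarded. What remains is a compound Poisson sum, which converges as soon as a single path does. No modulus of continuity has to be estimated, no moment above the second appears, and the value of $\alpha$ does not affect the argument. We prove the limit theorem for a single path directly under the conditioned measure, from the excursions away from one atom. No result of \citet{JOS} or \citet{OS} is used.

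Several of the ideas come from earlier work. Conditioning on an early visit to the support of $f$ is taken from \citet{OS} and \citet{JOS}. The use of excursions for additive functionals of mean zero is classical; see \citet{Kesten}, \citet{Kasahara}, \citet{Chen}, \citet{HL}, and Lemma 4.2 of \citet{JOS}. Our computation of the wandering rate is an elementary case of the asymptotic renewal equation in Section 3.8 of \citet{Aaronson}. Martingale decompositions of partial sums go back to \citet{Gordin}, and the joint use of both directions of time to \citet{LZ}. The bound \eqref{e:key.intro} has the form of the type 2 inequality of \citet{HP}, which fails for general elements of $\CC[0,1]$. Truncation of small weights is a standard route to stable limits; see \citet{Resnick} and, in function spaces, \citet{RS}. Our contribution is the inequality \eqref{e:key.intro} for this model, and the short proof built around it.

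Section \ref{sec:setup} lists the classical facts that we use, and Section \ref{sec:limit} defines the limiting process. Section \ref{sec:markov} contains the limit theorem for one path and the maximal inequality. We state and prove the functional central limit theorem in Section \ref{sec:FCLT}.

\section{Background}\label{sec:setup}

We write $RV_p$ for the class of functions or sequences that vary regularly with exponent $p$, and $\pi(g)$ for $\int g\,d\pi$. The letter $C$ denotes finite constants that may change from line to line.

Let $\mu$ be a $\sigma$-finite measure on a space $E$, and let $\rho$ be a symmetric measure on $\R\setminus\{0\}$ with $\int\min(1,y^2)\,\rho(dy)<\infty$. Integrals with respect to a homogeneous symmetric infinitely divisible random measure $M$, with control measure $\mu$ and local L\'evy measure $\rho$, are linear in the integrand and satisfy
\begin{equation}\label{e:chf}
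\E\exp\Bigl\{i\int_Eg\,dM\Bigr\}=\exp\Bigl\{-\int_E\int_\R\bigl(1-\cos(yg)\bigr)\,\rho(dy)\,d\mu\Bigr\}.
\end{equation}
They exist whenever $\iint\min(1,y^2g^2)\,\rho(dy)\,d\mu<\infty$; see \citet{RR}. In particular, they exist if $g\in L^2(\mu)$ vanishes outside a set of finite measure. For $0<\alpha<2$ put
\[
C_\alpha=\Bigl(\int_0^\infty x^{-\alpha}\sin x\,dx\Bigr)^{-1},\qquad
\rho_\infty(dy)=C_\alpha\,\alpha|y|^{-1-\alpha}\,dy .
\]
Integration by parts gives
\begin{equation}\label{e:stable}
\int_\R\bigl(1-\cos(yx)\bigr)\,\rho_\infty(dy)=2|x|^\alpha,\qquad x\in\R .
\end{equation}

Besides Donsker's theorem and Doob's $L^2$ inequality, we use the following standard facts.

\begin{itemize}
\item[(F1)] Let $0=A_0\le A_1\le\cdots$, let $\gamma\ge0$, and let $L$ be slowly varying. Then $A_n\sim n^\gamma L(n)$ if and only if
\[
\sum_{k\ge1}e^{-sk}(A_k-A_{k-1})\sim\Gamma(1+\gamma)s^{-\gamma}L(1/s),\qquad s\downarrow0 .
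\]
This is Karamata's Tauberian theorem \citep[Theorem 1.7.1]{BGT}.

\item[(F2)] Suppose that $\rho(\cdot,\infty)\in RV_{-\alpha}$, $0<\alpha<2$, and put $\rhoinv(v)=\inf\{x\ge0:\rho(x,\infty)\le v\}$. Then $x\mapsto\rhoinv(1/x)$ is in $RV_{1/\alpha}$ and, as $x\to\infty$,
\[
\rho\bigl(\rhoinv(1/x),\infty\bigr)\sim\frac1x,\qquad
\int_0^xy\,\rho(y,\infty)\,dy\sim\frac{x^2\rho(x,\infty)}{2-\alpha}
\]
\citep[Section 1.5]{BGT}.

\item[(F3)] If nondecreasing right-continuous processes converge in finite-dimensional distributions to a continuous process, then they converge weakly in the Skorohod space \citep{Bingham}.

\item[(F4)] On a separable Banach space, the bounded Lipschitz distance $\dbl$ between laws is a complete metric for weak convergence \citep[Sections 11.3 and 11.5]{Dudley}. Writing random elements for their laws, we have $\dbl(U,U')\le\E\|U-U'\|$.

\item[(F5)] If $(\epsilon_j)$ are independent symmetric signs, $I$ is a finite nonempty set, and $b_{jk}$ are real numbers with $\sum_jb_{jk}^2\le b^2$ for every $k\in I$, then
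\[
\E\max_{k\in I}\Bigl|\sum_j\epsilon_jb_{jk}\Bigr|\le b\sqrt{2\log(2|I|)} .
\]
Indeed, by Jensen's inequality and $\cosh x\le e^{x^2/2}$, the left side is at most $\lambda^{-1}\log(2|I|)+\lambda b^2/2$ for every $\lambda>0$.
\end{itemize}

\section{The limiting process}\label{sec:limit}

For $0\le\beta\le1$, let $V$ be a subordinator with values in $[0,\infty]$ such that
\[
\E e^{-sV(u)}=e^{-us^\beta},\qquad s>0,\ u\ge0 .
\]
For $\beta=1$ this means $V(u)=u$. For $\beta=0$ it means that $V$ stays at $0$ until a standard exponential time and then jumps to $\infty$. Allowing the value $\infty$ lets us treat all $\beta$ together. The Mittag-Leffler process is $M_\beta(t)=\inf\{u\ge0:V(u)\ge t\}$, so that
\begin{equation}\label{e:inverse}
M_\beta(t)\le u\quad\Longleftrightarrow\quad V(u)\ge t .
\end{equation}
It is self-similar with exponent $\beta$, has finite means, and is continuous if $\beta>0$. The process $M_0$ equals the same standard exponential variable at all $t>0$.

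Let $B$ be a standard Brownian motion, with $B$ and $V$ independent and defined on a space $(\Omega',\PP')$. Put $\nu_\beta(dx)=(1-\beta)x^{-\beta}dx$ on $[0,\infty)$ if $\beta<1$, and $\nu_1=\delta_0$. The limiting process is
\[
Y_{\alpha,\beta,2}(t)=\int_{\Omega'\times[0,\infty)}B\bigl(M_\beta((t-x)_+)\bigr)\,dZ_{\alpha,\beta},\qquad t\ge0,
\]
where the random measure $Z_{\alpha,\beta}$ has control measure $\PP'\times\nu_\beta$ and local L\'evy measure $\rho_\infty$. By \eqref{e:chf} and \eqref{e:stable},
\begin{multline}\label{e:Y}
\E\exp\Bigl\{i\sum_l\theta_lY_{\alpha,\beta,2}(t_l)\Bigr\}\\
=\exp\Bigl\{-2\int_{[0,\infty)}\E'\Bigl|\sum_l\theta_lB\bigl(M_\beta((t_l-x)_+)\bigr)\Bigr|^\alpha\,\nu_\beta(dx)\Bigr\}.
\end{multline}
The integral is finite, because $\E'B(M_\beta(t))^2=\E'M_\beta(t)<\infty$ and $\nu_\beta[0,t]<\infty$. The scaling properties of $B$, $M_\beta$ and $\nu_\beta$ show that $Y_{\alpha,\beta,2}$ is self-similar with exponent
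\[
H=\frac\beta2+\frac{1-\beta}\alpha .
\]

\begin{remark}
This normalization gives the limiting L\'evy measure obtained in the proof of Theorem 5.1 of \citet{JOS}, and agrees with their Section 2. In the convention of \citet{ST}, which also appears in Section 3 of \citet{JOS}, the factor $2$ is absent from \eqref{e:Y}. With that convention the limit in Theorem \ref{t:main} below must be multiplied by $2^{1/\alpha}$.
\end{remark}

\section{Some facts about Harris chains}\label{sec:markov}

Let $(Z_k)_{k\ge0}$ be a Harris recurrent Markov chain on a countably generated space $\X$, with transition kernel $P$ and $\sigma$-finite invariant measure $\pi$. We realize it as the coordinate process on the path space $E$, and write $\PP_x$ for its law when $Z_0=x$. The left shift $T$ preserves the measure $\mu=\int\PP_x\,\pi(dx)$. For a set $A$, let $\tau_A=\inf\{k\ge1:Z_k\in A\}$. If $\pi(A)>0$, then $\tau_A$ is finite $\PP_x$-a.s.\ for every $x$.

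An atom is a set $\aaa$ on which $x\mapsto P(x,\cdot)$ is constant; the law of $(Z_k)_{k\ge1}$ started from any of its points is denoted by $\PP_\aaa$. Fix a union $D=\aaa_1\cup\dots\cup\aaa_q$ of atoms of finite positive measure. Two atoms that intersect can be merged, so we take them disjoint. Put
\[
a_n=\frac1{\pi(D)^2}\int_D\sum_{k=1}^nP^k(x,D)\,\pi(dx),\qquad w_n=\mu(\tau_D\le n),
\]
and $a_t=a_{\lfloor t\rfloor}$ for real $t$. By recurrence, $a_n\to\infty$. Up to asymptotic equivalence, $(a_n)$ is unchanged if $D$ is replaced by another special set of the chain \citep[Theorem 7.3]{Nummelin}, so it is the sequence used by \citet{JOS}. The chain is called \emph{$\beta$-regular} if $(a_n)\in RV_\beta$.

Throughout this section the chain is $\beta$-regular, $0\le\beta\le1$, and
\begin{equation}\label{e:f}
f\in L^2(\pi),\qquad f=0\ \text{outside }D,\qquad \pi(f)=0 .
\end{equation}
Let $S_n=\sum_{k=1}^nf(Z_k)$, extended to real $n\ge0$ by linear interpolation.

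We single out the atom $\aaa=\aaa_1$ and write $\tau=\tau_\aaa$. For $g\in L^1(\pi)$, $x\in D$ and $s\ge0$, set
\[
G_sg(x)=\E_x\sum_{k=1}^\tau e^{-sk}g(Z_k),\qquad G=G_0 .
\]
Kac's formula for the invariant measure \citep[Chapter 10]{MT} states that
\begin{equation}\label{e:kac}
Gg=\pi(g)/\pi(\aaa)\quad\text{on }\aaa .
\end{equation}
In particular, each $\aaa_i$, $i\ne1$, is visited before $\tau$ with positive $\PP_\aaa$-probability. The strong Markov property at that visit shows that, for every $g\ge0$ and every nondecreasing $\phi\ge0$,
\begin{equation}\label{e:compare}
\sup_{x\in D}\E_x\,\phi\Bigl(\sum_{k=1}^\tau g(Z_k)\Bigr)\le C\,\E_\aaa\,\phi\Bigl(\sum_{k=1}^\tau g(Z_k)\Bigr),
\end{equation}
with $C$ independent of $g$ and $\phi$. Hence $G|g|$ is bounded on $D$ for $g\in L^1(\pi)$. Since there are finitely many atoms, $G_sg\to Gg$ uniformly on $D$ as $s\downarrow0$.

The first lemma expresses $a_n$, $w_n$ and the asymptotic variance in terms of one excursion from $\aaa$.

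\begin{lem}\label{l:excursion}
{\rm (i)} Let $\psi(s)=1-\E_\aaa e^{-s\tau}$. As $s\downarrow0$ and $n\to\infty$,
\begin{equation}\label{e:rates}
\psi(s)\sim\frac1{\Gamma(1+\beta)\pi(\aaa)\,a_{1/s}},\qquad
w_n\sim\frac{n}{\Gamma(1+\beta)\Gamma(2-\beta)\,a_n}.
\end{equation}
{\rm (ii)} The variable $\eta=\sum_{k=1}^\tau|f(Z_k)|$ satisfies $\sup_{x\in D}\E_x\eta^2<\infty$. The limit
\begin{equation}\label{e:sigma}
\sigma_f^2:=\pi(f^2)+2\lim_{s\downarrow0}\sum_{k=1}^\infty e^{-sk}\pi(fP^kf)
\end{equation}
exists, and $\E_\aaa S_\tau=0$, $\E_\aaa S_\tau^2=\sigma_f^2/\pi(\aaa)$.
\end{lem}

\begin{proof}
For $s>0$ and $g\in L^1(\pi)$, let $R_sg=\sum_{k\ge1}e^{-sk}P^kg$. This is finite on $D$, since by invariance $P^k|g|\le\pi(|g|)/\pi(\aaa_i)$ on $\aaa_i$. The strong Markov property gives $R_sg(x)=G_sg(x)+\E_x[e^{-s\tau}]R_sg(\aaa)$. Solving first for $x\in\aaa$, we get
\begin{equation}\label{e:resolvent}
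R_sg(x)=G_sg(x)+\E_x[e^{-s\tau}]\,\frac{G_sg(\aaa)}{\psi(s)},\qquad x\in D .
\end{equation}

(i) By \eqref{e:resolvent} and \eqref{e:kac}, $\psi(s)R_s\one_D\to\pi(D)/\pi(\aaa)$ uniformly on $D$. On the other hand, (F1) gives
\[
\frac1{\pi(D)^2}\int_DR_s\one_D\,d\pi=\sum_{k\ge1}e^{-sk}(a_k-a_{k-1})\sim\Gamma(1+\beta)a_{1/s}.
\]
This proves the first claim, and shows that $R_s\one_D\sim\pi(D)\Gamma(1+\beta)a_{1/s}\to\infty$ uniformly on $D$. Next, stationarity and the strong Markov property at $\tau_D$ give
\[
\frac{\pi(D)}{e^s-1}=\int_E\sum_{k\ge1}e^{-sk}\one_D(Z_k)\,d\mu
=\int_Ee^{-s\tau_D}\bigl(1+R_s\one_D(Z_{\tau_D})\bigr)\,d\mu .
\]
Thus $\int e^{-s\tau_D}d\mu\sim1/(s\,\Gamma(1+\beta)a_{1/s})$, and the second claim follows from (F1).

(ii) Expanding the square and using the Markov property and \eqref{e:kac},
\[
\E_\aaa\eta^2\le\pi\bigl(f^2+2|f|\,G|f|\bigr)/\pi(\aaa)<\infty .
\]
By \eqref{e:compare}, $\E_x\eta^2$ is bounded on $D$. By \eqref{e:kac}, $Gf=0$ on $\aaa$, that is, $\E_\aaa S_\tau=0$. The same expansion, now absolutely convergent, yields
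\[
\E_\aaa S_\tau^2=\E_\aaa\sum_{k=1}^\tau(f^2+2f\,Gf)(Z_k)=\pi(f^2+2f\,Gf)/\pi(\aaa).
\]
It remains to check that $\pi(fR_sf)\to\pi(f\,Gf)$. By \eqref{e:resolvent} and $\pi(f)=0$,
\[
\pi(fR_sf)=\pi(f\,G_sf)-G_sf(\aaa)\int_Df(x)\,\frac{\E_x(1-e^{-s\tau})}{\psi(s)}\,\pi(dx).
\]
The fraction is bounded by \eqref{e:compare} with $g=1$, and $G_sf(\aaa)\to Gf(\aaa)=0$.
\end{proof}

We now study the process
\[
\Xi_n(t)=S_{nt}/\sqrt{a_n},\quad 0\le t\le1,\qquad\text{under}\qquad\mu_n=\mu(\,\cdot\cap\{\tau_D\le n\})/w_n ,
\]
for $n$ large enough that $a_n,w_n>0$. If $\beta>0$, let $J=[0,1]$. If $\beta=0$, let $J$ be an arbitrary fixed finite subset of $[0,1]$. In both cases $\BB=\CC(J)$ carries the supremum norm $\|\cdot\|$, and processes are regarded as elements of $\BB$ by restriction. Put
\[
\kappa=\Gamma(1+\beta)^{1/2}\sigma_f,\qquad \Xi(t)=\kappa B\bigl(M_\beta((t-\zeta)_+)\bigr),
\]
where $\zeta$ is independent of $(B,V)$ and has as its law the restriction of $\nu_\beta$ to $[0,1]$.

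\begin{prop}\label{p:one}
Under $\mu_n$, we have $\Xi_n\Rightarrow\Xi$ in $\BB$.
\end{prop}

\begin{proof}
Let $\tau=\tau(1)<\tau(2)<\cdots$ be the positive times of the visits to $\aaa$. Let $\ell(v)$ be the number of them in $[0,v]$, and put
\[
\xi_j=S_{\tau(j+1)}-S_{\tau(j)},\qquad\lambda_j=\tau(j+1)-\tau(j),\qquad j\ge1 .
\]
Since $\tau_D\le\tau$, the event $\{\tau_D\le n\}$ is determined by the path up to time $\tau$. Therefore, under $\mu_n$, the pairs $(\xi_j,\lambda_j)$ are i.i.d., independent of $\tau$, and distributed as $(S_\tau,\tau)$ under $\PP_\aaa$. With $m_n=\Gamma(1+\beta)\pi(\aaa)a_n$, define
\[
W_n(u)=\frac1{\sqrt{a_n}}\sum_{1\le j\le m_nu}\xi_j,\qquad
V_n(u)=\frac1n\sum_{1\le j\le m_nu}\lambda_j,\qquad
L_n(t)=\frac{\ell(nt)}{m_n}.
\]

\emph{Step 1: incomplete excursions.} By Lemma \ref{l:excursion}(ii), the function $\Lambda=\one_D(Z_0)(|f(Z_0)|+\eta)$ is in $L^2(\mu)$. Suppose that $\tau_D\le n$ and $0\le v\le n$. The difference between $S_v$ and $\sum_{j\le\ell(v)}\xi_j$ comes from the times up to $\tau$ and, if $\ell(v)\ge1$, from the excursion that starts at $\tau(\ell(v))\le n$. These contributions are bounded by $\Lambda\circ T^{\tau_D}$ and $\Lambda\circ T^{\tau(\ell(v))}$, respectively. Hence
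\[
\|\Xi_n-W_n\circ L_n\|\le2a_n^{-1/2}\max_{1\le k\le n}\Lambda\circ T^k .
\]
For $\delta>0$, stationarity and \eqref{e:rates} give
\[
\mu_n\Bigl(\max_{1\le k\le n}\Lambda\circ T^k>\delta\sqrt{a_n}\Bigr)
\le\frac{n}{w_na_n\delta^2}\int_{\{\Lambda>\delta\sqrt{a_n}\}}\Lambda^2\,d\mu\to0 .
\]
So it is enough to prove that $W_n\circ L_n\Rightarrow\Xi$.

\emph{Step 2: the entrance time.} By \eqref{e:rates}, $\mu_n(\tau_D\le nx)=w_{\lfloor nx\rfloor}/w_n\to x^{1-\beta}$ for $0<x\le1$. Also, $\mu_n(\tau-\tau_D>\delta n)\le\max_i\PP_{\aaa_i}(\tau>\delta n)\to0$ for $\delta>0$. Thus $\tau/n\Rightarrow\zeta$.

\emph{Step 3: sums and lengths of excursions.} By Donsker's theorem, $W_n\Rightarrow\kappa B$ in $\DD[0,\infty)$. Fix $\theta\in\R$ and $s>0$, and put $F=1-e^{i\theta\xi_1/\sqrt{a_n}}$ and $F'=1-e^{-s\lambda_1/n}$. By Lemma \ref{l:excursion},
\[
m_n\E F\to\kappa^2\theta^2/2,\qquad m_n\E F'=m_n\psi(s/n)\to s^\beta .
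\]
Since $0\le F'\le1$, the Cauchy--Schwarz inequality gives, for any $K>0$,
\[
\E|FF'|\le\frac{|\theta|}{\sqrt{a_n}}\Bigl(K\psi(s/n)+\bigl(\E\xi_1^2\one_{\{|\xi_1|>K\}}\bigr)^{1/2}\psi(s/n)^{1/2}\Bigr).
\]
Letting $n\to\infty$ and then $K\to\infty$, we see that $m_n\E|FF'|\to0$. Consequently,
\[
\E e^{i\theta W_n(u)-sV_n(u)}=\bigl(1-\E F-\E F'+\E FF'\bigr)^{\lfloor m_nu\rfloor}\to e^{-u\kappa^2\theta^2/2}\,e^{-us^\beta}.
\]
The pairs $(W_n(u),V_n(u))$ are tight in $\R\times[0,\infty]$. A law on this space is determined by these transforms together with its first marginal. Hence the pairs converge to $(\kappa B(u),V(u))$. The same calculation applies to the increments over disjoint intervals, which are independent. Using Step 2 and the independence of $\tau$, we conclude that
\begin{equation}\label{e:joint}
(W_n,V_n,\tau/n)\Rightarrow(\kappa B,V,\zeta),
\end{equation}
with three independent limits. Here the first coordinate converges in $\DD[0,\infty)$ and the second in finite-dimensional distributions.

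\emph{Step 4: inversion.} For $u>0$ we have
\[
\{L_n(t)\le u\}=\{\tau(\lfloor m_nu\rfloor+1)>nt\}=\{\tau/n+V_n(u)>t\}.
\]
If $u\ne t$, then $\PP(\zeta+V(u)=t)=0$: for $\beta<1$ the variable $\zeta$ has a density, and for $\beta=1$ we have $\zeta+V(u)=u$. By \eqref{e:inverse}, the event $\{\zeta+V(u)>t\}$ then agrees a.s.\ with $\{M_\beta((t-\zeta)_+)\le u\}$. Applying \eqref{e:joint} to finitely many such pairs $(t,u)$, we obtain
\[
(W_n,L_n)\Rightarrow\bigl(\kappa B,\ M_\beta((\cdot-\zeta)_+)\bigr),
\]
with finite-dimensional convergence in the second coordinate. If $\beta>0$, then by (F3) that coordinate converges in $\DD[0,1]$, to a continuous limit. Finally, if $x_n\to x$ locally uniformly with $x$ continuous, and $z_n\to z$ uniformly on $J$ with $z$ bounded, then $x_n\circ z_n\to x\circ z$ uniformly on $J$. The continuous mapping theorem gives $W_n\circ L_n\Rightarrow\Xi$.
\end{proof}

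The next proposition is the key estimate.

\begin{prop}\label{p:max}
Let $\Xi_{n,1},\Xi_{n,2},\ldots$ be independent, each with the law of $\Xi_n$ under $\mu_n$, and let $(\epsilon_j)$ be independent symmetric signs, independent of them. There is a constant $C$ such that, for all large $n$ and all finite real sequences $(y_j)$,
\[
\E\Bigl\|\sum_j\epsilon_jy_j\Xi_{n,j}\Bigr\|\le C\Bigl(\sum_jy_j^2\Bigr)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $\bar f$ equal the $\pi$-average of $f$ on each atom $\aaa_i$, and $0$ outside $D$. Then $\pi(\bar f)=0$, and $h=\bar f+G\bar f$ is a bounded function on $D$. Since $G\bar f=0$ on $\aaa$, the strong Markov property at $\tau_D$ gives
\begin{equation}\label{e:poisson}
\E_xh(Z_{\tau_D})=G\bar f(x)=h(x)-\bar f(x),\qquad x\in D .
\end{equation}
Let $h_k$ be the value of $h$ at the first visit to $D$ at or after time $k$, and put
\[
d_k=\bar f(Z_k)+h_{k+1}-h_k,\qquad d_k'=(f-\bar f)(Z_k).
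\]
Then
\begin{equation}\label{e:decomp}
S_k=\sum_{i=1}^kd_i+\sum_{i=1}^kd_i'+(h_1-h_{k+1}).
\end{equation}

Let $1\le k\le n$. Both $d_k$ and $d_k'$ vanish outside the event $\{Z_k\in D\}$, which is contained in $\{\tau_D\le n\}$. On this event $\mu_n$ coincides with $\mu/w_n$, so we may use the Markov property at time $k$. This has three consequences under $\mu_n$.

First, $d_1,\ldots,d_n$ are martingale differences. Indeed, on $\{Z_k\in D\}$ the variables $d_1,\ldots,d_{k-1}$ are functions of $Z_1,\ldots,Z_k$, while $d_k=h_{k+1}-G\bar f(Z_k)$ has conditional mean zero given $Z_1,\ldots,Z_k$ by \eqref{e:poisson}.

Second, $d_n',\ldots,d_1'$ are martingale differences in this reversed order. Indeed, for bounded measurable $\Phi$,
\[
\int_Ed_k'\,\Phi(Z_{k+1},\ldots,Z_n)\,d\mu
=\sum_{i=1}^q\pi\bigl((f-\bar f)\one_{\aaa_i}\bigr)\,\E_{\aaa_i}\Phi(Z_1,\ldots,Z_{n-k})=0 .
\]

Third, $d_k$ is bounded and $f\in L^2(\pi)$, so by \eqref{e:rates}
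\[
\sum_{k=1}^n\int_E\bigl(d_k^2+(d_k')^2\bigr)\,d\mu_n\le Cn/w_n\le Ca_n .
\]

Now apply \eqref{e:decomp} to each independent copy, multiply by $\epsilon_jy_j$, and sum over $j$. Write $|y|=(\sum_jy_j^2)^{1/2}$. By linear interpolation, we need only bound the maximum over $k$ in the set
\[
I=\{\lfloor nt\rfloor,\lceil nt\rceil:\ t\in J\}\subset\{0,\ldots,n\}.
\]
The first terms in \eqref{e:decomp} add up to a martingale whose final variance is at most $Ca_n|y|^2$. By Doob's inequality, its expected maximum is at most $C\sqrt{a_n}\,|y|$. The same bound holds for the second terms, after we write $\sum_{i\le k}d_i'=\sum_{i\le n}d_i'-\sum_{k<i\le n}d_i'$ and reverse time. The third terms are bounded by $2\sup_D|h|$. By (F5), applied conditionally on the paths, their signed sum has expected maximum at most $C|y|\sqrt{\log(2|I|)}$.

It remains to note that $\log(2|I|)=O(a_n)$. For $\beta>0$ this holds because $|I|=n+1$ and $(a_n)\in RV_\beta$. For $\beta=0$ it holds because $|I|\le2|J|$.
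\end{proof}

\section{The mean-zero functional central limit theorem}\label{sec:FCLT}

Let $M$ be a homogeneous symmetric infinitely divisible random measure on the path space $E$, with control measure $\mu$ and local L\'evy measure $\rho$. For $f$ satisfying \eqref{e:f}, each $f(Z_k)$ is square integrable and vanishes outside a set of finite measure. Thus \eqref{e:process} defines a stationary process.

\begin{thm}\label{t:main}
Let $0<\alpha<2$ and $0\le\beta\le1$. Assume that $\rho(\cdot,\infty)\in RV_{-\alpha}$ at infinity, and that the Harris chain is $\beta$-regular, with $a_n=o(n)$ if $\beta=1$. Let $D$ be a finite union of atoms of finite positive measure, let $f$ satisfy \eqref{e:f}, and let $\sigma_f$ be given by \eqref{e:sigma}. Then
\[
c_n=C_\alpha^{-1/\alpha}a_n^{1/2}\rhoinv\bigl(\mu(\tau_D\le n)^{-1}\bigr)\in RV_{\beta/2+(1-\beta)/\alpha},
\]
and
\begin{equation}\label{e:main}
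\frac1{c_n}\sum_{k=1}^{n\cdot}X_k\Rightarrow\Gamma(1+\beta)^{1/2}\sigma_f\,Y_{\alpha,\beta,2}(\cdot).
\end{equation}
The convergence holds in $\CC[0,\infty)$ if $0<\beta\le1$, and in finite-dimensional distributions if $\beta=0$.
\end{thm}

\begin{remark}
Theorem 5.1 of \citet{JOS} assumes in addition that $\sum_kfP^kf$ converges in $L^1(\pi)$. In that case Abel's theorem reduces \eqref{e:sigma} to their formula $\sigma_f^2=\pi(f^2)+2\sum_k\pi(fP^kf)$, so Theorem \ref{t:main} contains their result. They also assume moments of order greater than $2$ when $\alpha\ge1$ or $\beta=1$, and that $x^{p_0}\rho(x,\infty)\to0$ as $x\downarrow0$ for some $p_0<2$. None of these conditions is needed here.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $a_n=o(n)$ in all cases, \eqref{e:rates} shows that $w_n\to\infty$ and $(w_n)\in RV_{1-\beta}$. By (F2), $(c_n)\in RV_H$ and $b_n:=c_n/\sqrt{a_n}\to\infty$. Define $\rho_n(A)=w_n\rho(b_nA)$. Again by (F2), for every $\vep>0$,
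\begin{equation}\label{e:large}
\rho_n(\vep,\infty)\to C_\alpha\vep^{-\alpha}=\rho_\infty(\vep,\infty)
\end{equation}
and
\begin{equation}\label{e:small}
\int_{|y|\le\vep}y^2\,\rho_n(dy)\le\frac{4w_n}{b_n^2}\int_0^{\vep b_n}y\,\rho(y,\infty)\,dy\to\frac{4C_\alpha}{2-\alpha}\,\vep^{2-\alpha}.
\end{equation}

Let $U_n(t)=c_n^{-1}\sum_{k=1}^{nt}X_k$. It suffices to prove that $U_n\Rightarrow\kappa Y_{\alpha,\beta,2}$ in the space $\BB$ of Section \ref{sec:markov}. Indeed, for an integer $L\ge1$ we have $U_n(t)=(c_{nL}/c_n)U_{nL}(t/L)$ and $c_{nL}/c_n\to L^H$. Self-similarity of the limit therefore extends the convergence from $[0,1]$ to $[0,L]$.

Write $\langle\theta,x\rangle=\sum_l\theta_lx(t_l)$ for a finite linear combination with $t_l\in[0,1]$. Outside $\{\tau_D\le n\}$, the sums $S_{nt}$ vanish for all $t\le1$. Hence \eqref{e:chf} becomes
\begin{equation}\label{e:Un}
\E e^{i\langle\theta,U_n\rangle}=\exp\Bigl\{-\int_\R\E\bigl(1-\cos(y\langle\theta,\Xi_{n,1}\rangle)\bigr)\,\rho_n(dy)\Bigr\}.
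\end{equation}
Let $(y_j)$ be the points of a Poisson process with mean measure $\rho_n$, independent of the copies $\Xi_{n,j}$, and form the finite sum
\[
U_n^\vep=\sum_{j:\,|y_j|>\vep}y_j\,\Xi_{n,j}.
\]
Define $U^\vep$ in the same way from $\rho_\infty$ and independent copies of $\Xi$. By \eqref{e:large} and symmetry, the Poisson number of terms and the law of each weight converge as $n\to\infty$. By Proposition \ref{p:one}, so does the law of each path. Thus
\begin{equation}\label{e:cp}
U_n^\vep\Rightarrow U^\vep\quad\text{in }\BB .
\end{equation}

Next we remove the truncation. Given the absolute values of the $y_j$, their signs are independent and symmetric. Proposition \ref{p:max} and Jensen's inequality give, for large $n$ and all $0<\delta<\vep$,
\[
\E\|U_n^\delta-U_n^\vep\|\le C\,\E\Bigl(\sum_{\delta<|y_j|\le\vep}y_j^2\Bigr)^{1/2}\le C\Bigl(\int_{|y|\le\vep}y^2\,\rho_n(dy)\Bigr)^{1/2}.
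\]
The characteristic function of $U_n^\delta$ is \eqref{e:Un} with the integral restricted to $|y|>\delta$. For fixed $n$, the processes $U_n^\delta$ and $U_n$ are linear between the points $k/n$. Therefore $U_n^\delta\Rightarrow U_n$ in $\BB$ as $\delta\downarrow0$, and the last bound holds also for $\dbl(U_n,U_n^\vep)$. Together with \eqref{e:small} and \eqref{e:cp}, this yields
\[
\limsup_{n\to\infty}\dbl(U_n,U^\vep)\le C\vep^{1-\alpha/2},\qquad\vep>0 .
\]
Since $\alpha<2$, the laws of the $U_n$ form a Cauchy sequence. By (F4), $U_n\Rightarrow U$ for some random element $U$ of $\BB$, and $U^\vep\Rightarrow U$ as $\vep\downarrow0$.

Finally, monotone convergence and \eqref{e:stable} give, for $t_l\in J$,
\begin{align*}
\E e^{i\langle\theta,U\rangle}
&=\lim_{\vep\downarrow0}\exp\Bigl\{-\E\int_{|y|>\vep}\bigl(1-\cos(y\langle\theta,\Xi\rangle)\bigr)\,\rho_\infty(dy)\Bigr\}\\
&=\exp\bigl\{-2\,\E|\langle\theta,\Xi\rangle|^\alpha\bigr\}.
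\end{align*}
Since $\zeta$ has law $\nu_\beta$ on $[0,1]$ and all $t_l\le1$, this is the characteristic function of $\kappa Y_{\alpha,\beta,2}$ given by \eqref{e:Y}. In particular, that process has a continuous version when $\beta>0$, and \eqref{e:main} follows.
\end{proof}

\end{document}
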